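\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ha}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the geometric lemma]
{A short proof of the geometric lemma for curves in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a Carnot group of step $r$. We give a short, self-contained
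proof of the theorem of Chousionis, Li, and Zimmerman that the length of a
curve in $\G$ controls the Carleson integral of its $\beta$-numbers. The
proof yields the exponent $2r$, first obtained by Li, in place of $2r^2$.
It compares nearly optimal connected approximations of the curve at two
scales. It needs no parameterization, filtrations of arcs, martingales, or
estimates for the Hebisch--Sikora norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a \emph{rectifiable curve} in a metric space, that is, the
image of a compact interval under a Lipschitz map. One half of the Analyst's
Traveling Salesman Theorem, often called the \emph{geometric lemma}, says
that such a curve in $\R^n$ is close to a line in most balls. Closeness is
measured by the numbers
\begin{equation}\label{beta}
\beta_\Gamma(B(x,t))=\inf_L\sup_{z\in\Gamma\cap B(x,t)}\frac{d(z,L)}{t},
\end{equation}
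where $L$ ranges over lines and an empty supremum is $0$. The planar case is
due to Jones and the general case to Okikiolu.

\begin{theorem}[\cite{Jones,Oki}]\label{euclid}
Every rectifiable curve $\Gamma\subset\R^n$ satisfies
\[
\int_{\R^n}\int_0^\infty\beta_\Gamma(B(x,t))^2\,\frac{dt}{t^n}\,dx
\le C(n)\,\ha^1(\Gamma).
\]
\end{theorem}

In a Carnot group one lets $L$ in \eqref{beta} range over horizontal lines.
Ferrari, Franchi, and Pajot \cite{FFP} used these numbers to construct curves
through subsets of the Heisenberg group, and Li and Schul \cite{LS} proved
the geometric lemma in that group with exponent $4$. Chousionis, Li, and
Zimmerman then treated all Carnot groups.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{CLZ}}]\label{CLZthm}
If $\G$ is a Carnot group of step $r$ and Hausdorff dimension $Q$, then every
rectifiable curve $\Gamma\subset\G$ satisfies
\[
\int_\G\int_0^\infty\beta_\Gamma(B(x,t))^{2r^2}\,\frac{dt}{t^Q}\,d\ha^Q(x)
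\le C(\G)\,\ha^1(\Gamma).
\]
When $r=2$, the exponent $2r^2$ may be replaced by $4$.
\end{theorem}

Their proof has two parts. The first is a curvature inequality for the norm
of Hebisch and Sikora \cite{HS}. The second is the scheme of \cite{Schul,LS}:
one parameterizes $\Gamma$, builds cubes and filtrations of arcs, sorts the
balls by the flatness of the arcs they contain, and bounds the contribution
of the flat balls with a geometric martingale. Li \cite{Li} refined the first
part and characterized the subsets of rectifiable curves by means of
\emph{stratified} $\beta$-numbers. In particular, he lowered the exponent to
$2r$. Other approaches are known in special cases: see Bishop \cite{Bishop}
for $\R^n$, and Chen, F\"assler, and Zambanini \cite{CFZ} for intrinsic
Lipschitz graphs in Heisenberg groups.

We replace both parts by short arguments and prove the following.

\begin{theorem}\label{main}
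Let $\G$ be a Carnot group of step $r\ge1$ and Hausdorff dimension $Q$, with
a homogeneous metric $d$. Every compact connected set $\Gamma\subset\G$
satisfies
\[
\int_\G\int_0^\infty\beta_\Gamma(B(x,t))^{2r}\,\frac{dt}{t^Q}\,d\ha^Q(x)
\le C(\G,d)\,\ha^1(\Gamma).
\]
\end{theorem}

Since $\beta_\Gamma\le1$, this contains both assertions of
Theorem~\ref{CLZthm}, as well as Theorem~\ref{euclid}. The statement is known
from \cite{Li}; the contribution here is the proof. It uses only the basic
facts on Carnot groups recalled in Section~\ref{prelim}. In particular, it
does not use Theorem~\ref{euclid}.

The idea is as follows. Let $F(t)$ be the infimum of $\sum\diam U$ over the
connected families of subsets $U$ of $\Gamma$ which have diameter at most $t$
and together come within $t$ of every point of $\Gamma$. Then $F$ is monotone
and $F\lesssim\ha^1(\Gamma)$. Given such a family at a small scale $\ve t$,
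we may delete some of its members inside a ball of radius $3t$ and insert a
single set, consisting of the points where they were attached to the rest.
The total saving is controlled by $F(\ve t)-F(8t)$, which telescopes. If
little can be saved in a ball, then near its center \emph{all} of $\Gamma$
follows one almost straight chain of points. The flatness of $\Gamma$ is then
bounded by the saving plus a small multiple of the flatness at a lower scale,
and the second term is absorbed when we sum. Corners, free ends, and multiple
strands all produce a saving, so no separate argument for flat balls is
needed.

Several ingredients have precedents. Telescoping the excess in the triangle
inequality, with errors passed to lower scales, is the method of \cite{Oki}
for a single arc. Measuring flatness in the Euclidean norm after rescaling,
and using the smoothness of the group law in that norm, are ideas of Li
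\cite[Proposition 1.6 and Section 3]{Li}. Control of the vertical deviation
through the horizontal projection also appears in \cite{CFZ}. Sums of
diameters of covers are compared across scales in \cite[Chapter 10]{BP}.
Finally, $F$ combines the Hausdorff premeasure $\ha^1_t$ with the functional
of the maximum distance problem. The latter is compared with $\beta$-numbers
in \cite{AGN}, where Jones' theorem is an input.

Section~\ref{prelim} fixes notation. Section~\ref{curv} bounds the flatness
of $\Gamma$ near a chain. In Section~\ref{sum} we find the chains and
complete the proof.

\section{Preliminaries on Carnot groups}\label{prelim}

A \emph{Carnot group} $\G$ of step $r$ is a connected, simply connected Lie
group whose Lie algebra has a decomposition $V_1\oplus\dots\oplus V_r$ with
$[V_1,V_i]=V_{i+1}$, where $V_r\ne\{0\}=V_{r+1}$. We identify $\G$ with its
Lie algebra by the exponential map. The product $p\cdot q$ is then a
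polynomial map, the identity is $0$, $p^{-1}=-p$, and
$(\lambda v)\cdot(\mu v)=(\lambda+\mu)v$ for $\lambda,\mu\in\R$. Fix an inner
product for which the layers $V_i$ are orthogonal. The symbols $|\cdot|$ and
$\dist$ always refer to this \emph{Euclidean} structure. The orthogonal
projection $\pi:\G\to V_1$ satisfies $\pi(p\cdot q)=\pi(p)+\pi(q)$. The
\emph{dilation} $\delta_s$ is the linear map that multiplies $V_i$ by $s^i$;
it is an automorphism. A \emph{horizontal line} is a set $p\cdot\R v$, where
$p\in\G$ and $v\in V_1$ is a unit vector.

A metric $d$ is \emph{homogeneous} if it is continuous and left invariant and
$d(\delta_sp,\delta_sq)=s\,d(p,q)$. Balls $B(x,t)$ are closed. Balls,
diameters, and Hausdorff measures are taken with respect to $d$, and
$\ha^Q(B(x,t))=ct^Q$ with $0<c<\infty$. A set is \emph{$t$-separated} if
$d(p,q)\ge t$ for any two distinct points $p,q$ in it. The notation
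$a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\G$, $d$, and the
inner product. In particular, $C$ never depends on the parameter $\ve$ below.

By compactness and scaling, $d(0,p)$ is comparable to $\max_i|p_i|^{1/i}$,
where $p_i$ is the component of $p$ in $V_i$. So any two homogeneous metrics
$d,d'$ agree up to a factor $K$. Their $\beta$-numbers then satisfy
$\beta'_\Gamma(B'(x,t))\le K^2\beta_\Gamma(B(x,Kt))$, and it is enough to
prove Theorem~\ref{main} for one metric. We take any homogeneous metric $d_0$
and work with the homogeneous metric
\begin{equation}\label{metric}
d(p,q)=d_0(p,q)+|\pi(p)-\pi(q)|.
\end{equation}

On a bounded set, with constants depending on that set, we have
\begin{gather}
|p\cdot q-p'\cdot q'|\lesssim|p-p'|+|q-q'|,\label{lip}\\
|p-q|\lesssim d(p,q)\lesssim|p-q|^{1/r}.\label{holder}
\end{gather}
The first bound holds because the product is polynomial. It shows that
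$|p-q|$ is comparable to $|p^{-1}\cdot q|$, and the second bound follows. We
apply these only on bounded sets determined by $\G$ and $d$.

From now on $\Gamma\subset\G$ is compact and connected. For $x\in\Gamma$ and
$t>0$, set
\[
\alpha(x,t)=\min_{v\in V_1,\ |v|=1}\ \sup_{z\in\Gamma\cap B(x,t)}
\dist\big(\delta_{1/t}(x^{-1}\cdot z),\R v\big).
\]
The two halves of \eqref{holder} give, respectively,
\begin{gather}
\alpha(x,t)\lesssim\min\{1,\diam(\Gamma)/t\},\label{trivial}\\
\beta_\Gamma(B(y,\rho))^r\lesssim\alpha(x,t)
\quad\text{if }B(y,\rho)\subset B(x,t)\text{ and }\rho\ge t/8.\label{compare}
\end{gather}

\section{Curvature bound along a chain}\label{curv}

The \emph{excess} of a sequence $z_0,\dots,z_m\in\G$ is
\[
\Delta=\sum_{i<m}d(z_i,z_{i+1})-d(z_0,z_m).
\]
Let $x\in\Gamma$, $t>0$, and $0<\ve\le1/100$. An \emph{$\ve$-chain for
$B(x,t)$} is a sequence $z_0,\dots,z_m\in\Gamma\cap B(x,3t)$ such that
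\begin{gather}
\ve t\le d(z_i,z_{i+1})\le2\ve t\quad\text{for }i<m,\label{steps}\\
\Gamma\cap B(x,t)\subset\bigcup_{i<m}B(z_i,16\ve t).\label{cover}
\end{gather}
This section is devoted to the following estimate.

\begin{theorem}\label{chain}
If $z_0,\dots,z_m$ is an $\ve$-chain for $B(x,t)$ with excess $\Delta\le t$,
then
\[
\alpha(x,t)\lesssim\sqrt{\Delta/t}+\ve\max_{i<m}\alpha(z_i,16\ve t).
\]
\end{theorem}

\subsection{A preliminary lemma}
Write $h_i=z_i^{-1}\cdot z_{i+1}$ for the steps of a sequence and
$w_i=\pi(h_i)$ for their horizontal parts. A sequence with small excess and
nearly horizontal steps stays near a horizontal line, with constants
independent of the number of steps.

\begin{lemma}\label{straight}
Let $z_0,\dots,z_m\in B(0,3)$ have excess $\Delta\le1$. There are a unit
vector $v\in V_1$ and points $u_i\in\R v$ with $|u_i|\le7$ such that, for
$i<m$,
\[
\dist(w_i,\R v)\lesssim\sqrt\Delta
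\qquad\text{and}\qquad
|z_i-z_0\cdot u_i|\lesssim\sqrt\Delta+\sum_{j<m}|h_j-w_j|.
\]
\end{lemma}

\begin{proof}
Put $c_i=|w_i|$, so that $\sum c_i\le\sum d(z_i,z_{i+1})\le7$. Choose a unit
vector $v\in V_1$ with $\langle\sum w_i,v\rangle=|\sum w_i|$. By
\eqref{metric} and the triangle inequality for $d_0$,
\[
\sum\big(c_i-\langle w_i,v\rangle\big)
=\sum|\pi(z_{i+1})-\pi(z_i)|-|\pi(z_m)-\pi(z_0)|\le\Delta.
\]
Since $|w_i-c_iv|^2=2c_i(c_i-\langle w_i,v\rangle)$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{CS}
\sum|w_i-c_iv|\le\sqrt{14\Delta}.
\end{equation}
This proves the first claim. Let $u_i=\sum_{j<i}c_jv$. The products
\[
z_{i+1}\cdot u_{i+1}^{-1}=z_i\cdot h_i\cdot u_{i+1}^{-1}
\qquad\text{and}\qquad
z_i\cdot u_i^{-1}=z_i\cdot(c_iv)\cdot u_{i+1}^{-1}
\]
have bounded factors and differ only in the middle one. By \eqref{lip}, their
difference has norm $\lesssim|h_i-c_iv|$. Adding these bounds and using
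\eqref{lip} once more, we get
\[
|z_i-z_0\cdot u_i|\lesssim|z_i\cdot u_i^{-1}-z_0|
\lesssim\sum_{j<m}|h_j-c_jv|.
\]
The second claim now follows from \eqref{CS}.
\end{proof}

\subsection{Proof of Theorem~\ref{chain}}
After a translation and a dilation, $x=0$ and $t=1$. Put
\[
s=16\ve<1,\qquad a=\max_{i<m}\alpha(z_i,s),\qquad\eta=\sqrt\Delta+sa.
\]
We must show that $\alpha(0,1)\lesssim\eta$. Take $v$ and $u_i$ from
Lemma~\ref{straight}.

We begin with the points of the chain. Since
$z_{i+1}\in\Gamma\cap B(z_i,s)$, we have $\dist(\delta_{1/s}h_i,V_1)\le a$.
On $V_2\oplus\dots\oplus V_r$ the map $\delta_s$ has norm at most $s^2$, so
$|h_i-w_i|\le s^2a$. Also $m\le7/\ve\lesssim1/s$ by \eqref{steps}.
Lemma~\ref{straight} therefore gives
\begin{equation}\label{vertices}
|z_i-z_0\cdot u_i|\lesssim\sqrt\Delta+ms^2a\lesssim\eta
\qquad\text{for }i<m.
\end{equation}

Next fix $i<m$, let $v_i$ be a unit vector realizing $\alpha(z_i,s)$, and put
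$\theta=\dist(v_i,\R v)\le1$. Choose $\lambda\in\R$ with
$|\delta_{1/s}h_i-\lambda v_i|\le a$. By \eqref{steps} and \eqref{holder},
$|\delta_{1/s}h_i|\gtrsim1$, so $|\lambda|+a\gtrsim1$. Projecting to $V_1$
gives $|w_i-s\lambda v_i|\le sa$, so
$s|\lambda|\theta\le sa+\dist(w_i,\R v)\lesssim\eta$. Hence
\[
s\theta\lesssim s|\lambda|\theta+sa\theta\lesssim\eta.
\]
If $z\in\Gamma\cap B(z_i,s)$, then
$|\delta_{1/s}(z_i^{-1}\cdot z)-\mu v_i|\le a$ for some $|\mu|\lesssim1$.
Applying $\delta_s$, which has norm at most $s$, we obtain
\begin{equation}\label{local}
\dist(z_i^{-1}\cdot z,\R v)\le sa+|\mu|s\theta\lesssim\eta.
\end{equation}

Finally, let $z\in\Gamma\cap B(0,1)$. Choose $i<m$ with $z\in B(z_i,s)$ by
\eqref{cover}, and write $z=z_i\cdot(z_i^{-1}\cdot z)$. By \eqref{vertices},
\eqref{local}, and \eqref{lip}, there is $u(z)\in\R v$ with $|u(z)|\lesssim1$
and $|z-z_0\cdot u(z)|\lesssim\eta$. This applies in particular to $z=0$. By
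\eqref{lip} again, $z=0^{-1}\cdot z$ is at Euclidean distance $\lesssim\eta$
from
\[
(z_0\cdot u(0))^{-1}\cdot(z_0\cdot u(z))=u(z)-u(0)\in\R v.
\]
Thus $\alpha(0,1)\lesssim\eta$. \qed

\section{From Theorem~\ref{chain} to Theorem~\ref{main}}\label{sum}

Write $\ell=\ha^1(\Gamma)$. We may assume that $\ell<\infty$ and that
$\Gamma$ has more than one point. Both sides of the inequality in
Theorem~\ref{main} scale linearly under dilations, so we normalize
$\diam\Gamma=10$.

For $x\in\Gamma$ and $\rho\le5$, connectedness shows that the $1$-Lipschitz
function $d(x,\cdot)$ maps $\Gamma\cap B(x,\rho)$ onto $[0,\rho]$. Thus
$\ha^1(\Gamma\cap B(x,\rho))\ge\rho$. In particular $\ell\ge5$, and, by
considering disjoint balls of radius $s/3$,
\begin{equation}\label{count}
\#X\le3\ell/s\quad\text{if $X\subset\Gamma$ is $s$-separated and $s\le10$}.
\end{equation}

\subsection{Preliminaries: webs}
We view a finite family $\cU$ of nonempty compact subsets of $\Gamma$ as a
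graph, in which two members are adjacent when they intersect. Paths in this
graph never repeat a member. The \emph{cost} of the family is
$\|\cU\|=\sum_{U\in\cU}\diam U$. Call $\cU$ a \emph{$t$-web} if it is
connected, its members have diameter at most $t$, and every point of $\Gamma$
is within $t$ of some member. Define
\[
F(t)=\inf\{\|\cU\|:\cU\text{ is a $t$-web}\}.
\]
Then $F$ is nonincreasing, and
\begin{equation}\label{Fbound}
0\le F(t)\le6\ell\qquad\text{for }0<t\le10.
\end{equation}
Indeed, let $X$ be a maximal $t/2$-separated subset of $\Gamma$. The closed
sets $\Gamma\cap B(x,t/2)$, $x\in X$, cover the connected set $\Gamma$. So
they form a $t$-web, and \eqref{count} bounds its cost.

Now fix $0<t\le1$, $0<\ve\le1/100$, and an $\ve t$-web $\cU$. The
\emph{boundary} of a subfamily $\cS\subset\cU$ is the compact set
\[
\partial\cS=\Big(\bigcup_{U\in\cS}U\Big)\cap
\Big(\bigcup_{U\in\cU\setminus\cS}U\Big).
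\]
For $x\in\Gamma$, let $\cU_x$ consist of the members of $\cU$ contained in
$B(x,3t)$. This family contains every member within $\ve t$ of $x$, so it is
nonempty. It is not all of $\cU$, since $\diam\Gamma>8t$. As $\cU$ is
connected, every nonempty $\cS\subset\cU_x$ has nonempty boundary. The
\emph{gain} at $x$ is
\[
g(x)=\max_{\emptyset\ne\cS\subset\cU_x}\big(\|\cS\|-\diam\partial\cS\big).
\]
Taking $\cS$ with one member shows that $g(x)\ge0$.

\begin{lemma}\label{gain}
If $X\subset\Gamma$ is $10t$-separated, then
$\sum_{x\in X}g(x)\le\|\cU\|-F(8t)$.
\end{lemma}

\begin{proof}
For $x\in X$, let $\cS_x$ realize $g(x)$. Members of different families
$\cS_x$ are disjoint, because the balls $B(x,3t)$ are. For $U\in\cU$, put
$U'=\partial\cS_x$ if $U\in\cS_x$ for some $x\in X$, and $U'=U$ otherwise.

If $U$ meets $V$, then $U'$ meets $V'$. This is clear if both lie in the same
$\cS_x$, or if neither lies in any $\cS_x$. In the remaining case, say
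$U\in\cS_x$ and $V$ lies in none of the families. Then
$U\cap V\subset\partial\cS_x\cap V=U'\cap V'$.

Hence $\cU'=\{U':U\in\cU\}$ is connected. Each $U'$ has diameter at most $6t$
and is within $6t$ of every point of $U$. So $\cU'$ is an $8t$-web, and
$F(8t)\le\|\cU'\|\le\|\cU\|-\sum_{x\in X}g(x)$.
\end{proof}

\subsection{Balls with small gain}
We keep $t$, $\ve$, and $\cU$ fixed. The next proof tests the gain on two
families. The first yields an almost straight path across the ball, and the
second shows that there is little else in the ball.

\begin{lemma}\label{find}
If $x\in\Gamma$ and $g(x)\le\ve t$, then there is an $\ve$-chain for $B(x,t)$
with excess at most $g(x)$.
\end{lemma}

\begin{proof}
We measure distances in units of $t$, so that $t=1$. The triangle inequality
gives the following fact, which we use twice.
\begin{itemize}
\item[$(*)$] Let $\cT\subset\cU$. If a path in $\cU$ starts at a member
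within $\ve$ of a point $z$, and $V$ is its first member not in $\cT$, then
$V\subset B(z,2\ve+\|\cT\|)$.
\end{itemize}

Choose a member within $\ve$ of $x$, and let $\cC$ be its connected component
in the graph $\cU_x$. A member of $\cU\setminus\cC$ that meets a member of
$\cC$ is not contained in $B(x,3)$. Therefore
\begin{equation}\label{far}
d(x,\partial\cC)\ge3-\ve.
\end{equation}
Choose $p,q\in\partial\cC$ with $d(p,q)=\diam\partial\cC$, and a path
$\cP=\{U_1,\dots,U_n\}$ in $\cC$ with $p\in U_1$ and $q\in U_n$. Put $y_0=p$
and $y_n=q$, and pick $y_j\in U_j\cap U_{j+1}$ for $0<j<n$. The sum
$\Lambda=\sum_{j<n}d(y_j,y_{j+1})$ satisfies $d(p,q)\le\Lambda\le\|\cP\|$.
Testing the gain on $\cC$ gives
\begin{equation}\label{test}
\|\cC\setminus\cP\|+\big(\Lambda-d(p,q)\big)
\le\|\cC\|-\diam\partial\cC\le g(x)\le\ve.
\end{equation}
Join the member chosen at the outset to $\cP$ by a path in $\cC$, and apply
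$(*)$ with $\cT=\cC\setminus\cP$. We find an index $k$ with
$d(x,y_k)\le3\ve$. By \eqref{far},
\[
\|\cP\|\ge\Lambda\ge d(p,y_k)+d(y_k,q)\ge6-8\ve.
\]
Testing the gain on $\cU_x$ gives $\|\cU_x\|\le6+\ve$. Thus
$\|\cU_x\setminus\cP\|\le9\ve$.

Let $z\in\Gamma\cap B(x,1)$. Join a member within $\ve$ of $z$ to $\cP$ by a
path in $\cU$, and let $V$ be its first member not in $\cU_x\setminus\cP$. By
$(*)$, $V\subset B(z,11\ve)\subset B(x,3)$. So $V\in\cU_x$, which forces
$V\in\cP$. We conclude that
\begin{equation}\label{dense}
\Gamma\cap B(x,1)\subset\bigcup_jB(y_j,11\ve).
\end{equation}

It remains to thin out the sequence $(y_j)$. Put $z_0=y_0$. Given $z_i$, let
$z_{i+1}$ be the first later term at distance at least $\ve$ from $z_i$, and
stop at $z_m$ when there is none. We have $m\ge1$ because
$d(y_0,y_k)\ge3-4\ve$. Condition \eqref{steps} holds because
$d(y_j,y_{j+1})\le\ve$. Every $y_j$ is within $\ve$ of some $z_i$, hence
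within $3\ve$ of some $z_i$ with $i<m$. So \eqref{dense} implies
\eqref{cover}. Finally, by the triangle inequality and \eqref{test},
\[
\sum_{i<m}d(z_i,z_{i+1})\le\Lambda-d(z_m,q)
\le g(x)+d(p,q)-d(z_m,q)\le g(x)+d(z_0,z_m).\qedhere
\]
\end{proof}

\subsection{Summing over scales}
For $t>0$, define
\[
A(t)=\sup\Big\{t\sum_{x\in X}\alpha(x,t)^2:
X\subset\Gamma\text{ is $10t$-separated}\Big\}.
\]
When $t>1$, such a set $X$ has at most one point. So \eqref{trivial} and
\eqref{count} give
\begin{equation}\label{Abound}
A(t)\lesssim\ell\quad\text{for }t\le1,
\qquad A(t)\lesssim1/t\quad\text{for }t>1.
\end{equation}

\begin{proposition}\label{discrete}
We have $\sum_{n\in\Z}A(2^{-n})\lesssim\ell$.
\end{proposition}

\begin{proof}
Let $0<t\le1$ and $0<\ve\le1/100$. Take a $10t$-separated set
$X\subset\Gamma$ and an $\ve t$-web $\cU$. For each $x\in X$ there is a point
$x'\in\Gamma\cap B(x,3t)$ with
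\[
t\,\alpha(x,t)^2\lesssim\ve^{-1}g(x)+\ve^2t\,\alpha(x',16\ve t)^2.
\]
If $g(x)\le\ve t$, this follows from Lemma~\ref{find} and
Theorem~\ref{chain}. Otherwise it holds with $x'=x$, since $\alpha\lesssim1$.
Distinct points $x$ give points $x'$ at distance at least
$4t\ge10\cdot16\ve t$. We sum over $X$, apply Lemma~\ref{gain}, and take the
infimum over $\cU$ and the supremum over $X$. The result is
\begin{equation}\label{recursion}
A(t)\le C_0\,\ve^{-1}\big(F(\ve t)-F(8t)\big)+C_0\,\ve\,A(16\ve t),
\end{equation}
with $C_0$ independent of $\ve$, $t$, and $\Gamma$.

Now fix $\ve=2^{-k-4}$, where $k\ge3$ is the least integer for which
$C_0\ve\le1/2$. Sum \eqref{recursion} over $t=2^{-n}$, $0\le n\le N$. The
differences of $F$ telescope, and by \eqref{Fbound} their sum is at most
$6(k+7)\ell$. Hence
\[
\sum_{n=0}^NA(2^{-n})\le\frac{6C_0(k+7)}{\ve}\,\ell
+\frac12\sum_{n=0}^NA(2^{-n})+\frac12\sum_{n=N+1}^{N+k}A(2^{-n}).
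\]
By \eqref{Abound}, all terms are finite and the last sum is
$\lesssim k\ell$. Since $k$ and $\ve$ depend only on $C_0$, we get
$\sum_{n=0}^NA(2^{-n})\lesssim\ell$ uniformly in $N$. By \eqref{Abound}
again, the terms with $n<0$ add up to $\lesssim1\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t=2^{-n}$ with $n\in\Z$, and let $Y$ be a maximal $t/4$-separated subset
of $\Gamma$. By comparing volumes, a ball of radius $10t$ contains
$\lesssim1$ points of $Y$. A greedy coloring therefore splits $Y$ into
$\lesssim1$ sets which are $10t$-separated, and so
$t\sum_{x\in Y}\alpha(x,t)^2\lesssim A(t)$.

Suppose that $t/8\le\rho\le t/4$ and that $B(y,\rho)$ meets $\Gamma$. Then
$y\in B(x,t/2)$ for some $x\in Y$. Hence $B(y,\rho)\subset B(x,t)$, and
$\beta_\Gamma(B(y,\rho))^{2r}\lesssim\alpha(x,t)^2$ by \eqref{compare}. It
follows that
\[
\int_\G\int_{t/8}^{t/4}\beta_\Gamma(B(y,\rho))^{2r}\,
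\frac{d\rho}{\rho^Q}\,d\ha^Q(y)
\lesssim t^{1-Q}\sum_{x\in Y}\alpha(x,t)^2\,\ha^Q(B(x,t/2))\lesssim A(t).
\]
Sum over $n\in\Z$ and apply Proposition~\ref{discrete}.
\end{proof}

\begin{remark}
By the description of the stratified numbers $\hat\beta$ in
\cite[Proposition 1.6]{Li}, inequality \eqref{compare} also holds with
$\hat\beta$ in place of $\beta$ when $t/8\le\rho\le t/4$. Together with that
proposition, the argument above thus gives the necessary condition in
\cite[Theorem 1.5]{Li} as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGN} E.~Alvarado, S.~Ghinassi, and L.~Naples,
\emph{Minimizers of the maximum distance problem via an analyst's traveling
salesperson algorithm}, arXiv:2603.14119.

\bibitem{Bishop} C.~J. Bishop,
\emph{The traveling salesman theorem for Jordan curves},
Adv. Math. 404 (2022), 108443.

\bibitem{BP} C.~J. Bishop and Y.~Peres,
\emph{Fractals in Probability and Analysis},
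Cambridge University Press, 2017.

\bibitem{CFZ} Y.~Chen, K.~F\"assler, and K.~Zambanini,
\emph{On low-dimensional uniform rectifiability in Heisenberg groups --
Part 2}, arXiv:2608.30269.

\bibitem{CLZ} V.~Chousionis, S.~Li, and S.~Zimmerman,
\emph{The traveling salesman theorem in Carnot groups},
Calc. Var. Partial Differential Equations 58 (2019); arXiv:1804.05646.

\bibitem{FFP} F.~Ferrari, B.~Franchi, and H.~Pajot,
\emph{The geometric traveling salesman problem in the Heisenberg group},
Rev. Mat. Iberoam. 23 (2007), 437--480.

\bibitem{HS} W.~Hebisch and A.~Sikora,
\emph{A smooth subadditive homogeneous norm on a homogeneous group},
Studia Math. 96 (1990), 231--236.

\bibitem{Jones} P.~W. Jones,
\emph{Rectifiable sets and the traveling salesman problem},
Invent. Math. 102 (1990), 1--15.

\bibitem{Li} S.~Li,
\emph{Stratified $\beta$-numbers and traveling salesman in Carnot groups},
J. Lond. Math. Soc. (2) 106 (2022); arXiv:1902.03268.

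\bibitem{LS} S.~Li and R.~Schul,
\emph{The traveling salesman problem in the Heisenberg group: upper bounding
curvature}, Trans. Amer. Math. Soc. 368 (2016), 4585--4620.

\bibitem{Oki} K.~Okikiolu,
\emph{Characterization of subsets of rectifiable curves in $\R^n$},
J. London Math. Soc. (2) 46 (1992), 336--348.

\bibitem{Schul} R.~Schul,
\emph{Subsets of rectifiable curves in Hilbert space---the analyst's TSP},
J. Anal. Math. 103 (2007), 331--375.

\end{thebibliography}

\end{document}
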